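# F-inverse covers: derived length three, arboreous pseudovarieties, and doubly exponential size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auinger, Bitterlich and Otto proved that every finite inverse monoid has a finite $F$-inverse cover. We determine how complicated and how large the groups involved have to be. Every $E$-unitary inverse monoid has an $F$-inverse cover via a group of derived length at most 3 and exponent dividing 8, whereas metabelian groups do not suffice. The $F$-inverse cover theorem holds relative to a pseudovariety of groups exactly when that pseudovariety is arboreous. In the worst case, the smallest $F$-inverse cover of an inverse monoid of order $n$ has order $2^{2^{\Theta(n)}}$.

## 1. Introduction

Let $\sigma\colon M\to M/\sigma$ be the map of an inverse monoid onto its greatest group image. The monoid is *$E$-unitary* if $\sigma^{-1}(1)$ consists of idempotents. It is *$F$-inverse* if every $\sigma$-class has a greatest element in the natural partial order. A *cover* of $M$ is an inverse monoid $T$ with a surjective idempotent-separating homomorphism $T\to M$. It is a cover *over* the group $T/\sigma$. It is a cover *via* the kernel of $T/\sigma\to M/\sigma$, or via any class of groups containing that kernel.

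### Previous results

McAlister [Mc] showed that every finite inverse monoid has a finite $E$-unitary cover. Henckell and Rhodes [HR] asked whether it has a finite $F$-inverse cover.

Auinger and Szendrei [ASz] reduced this to finding, for each finite graph, a locally finite group variety satisfying a certain condition. Szakács [Sz] determined the very few graphs for which abelian varieties satisfy it. Szakács and Szendrei [SS] studied when an $E$-unitary inverse monoid has an $F$-inverse cover via a given variety. For finite-above monoids they gave a criterion in terms of descending chains of graphs, and an obstruction for abelian groups.

Auinger, Bitterlich and Otto [ABO] finally proved that finite $F$-inverse covers always exist, even with a prescribed generating set. Their group comes from a long induction whose number of stages grows with the monoid. To my knowledge, no proper variety or pseudovariety was known to suffice for the kernel, and no elementary bound on the order of a cover was known.

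### New results

Let $\mathbf A_p$ be the variety of abelian groups of exponent dividing $p$.

**Theorem A.** *Let $p_1,p_2,p_3$ be primes. Every $E$-unitary inverse monoid $S$ has an $F$-inverse cover via the product variety $\mathbf A_{p_3}\mathbf A_{p_2}\mathbf A_{p_1}$, and a finite one if $S$ is finite.*

*There is a finite $E$-unitary inverse monoid, with greatest group image of order $5$, that has no $F$-inverse cover, finite or infinite, via a metabelian group.*

Thus the variety sought in [ASz, Sz, SS] need not depend on the monoid. One locally finite variety of exponent 8 always works, and 3 is the least possible derived length.

A *pseudovariety* $\mathbf H$ is a class of finite groups closed under subgroups, quotients and finite direct products. Following Auinger and Steinberg [ASt], it is *arboreous* if, in the Cayley graph of every finitely generated free pro-$\mathbf H$ group, any two vertices lie in a smallest closed connected subgraph. They characterized these pseudovarieties as those for which the Mal'cev product and the semidirect product of the $\mathcal J$-trivial monoids with $\mathbf H$ coincide.

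**Theorem B.** *For a nontrivial pseudovariety of groups $\mathbf H$, the following are equivalent.*

1. *Every finite inverse monoid with an $E$-unitary cover over a group in $\mathbf H$ has an $F$-inverse cover over a group in $\mathbf H$.*
2. *$\mathbf H$ is arboreous.*

*In particular, (1) holds for $p$-groups, for solvable groups and for groups of odd order.*

Let $f(n)$ be the least number such that every inverse monoid of order at most $n$ has an $F$-inverse cover of order at most $f(n)$.

**Theorem C.** *For $n\ge6$,*
$$2^{2^{(n-9)/4}}\le f(n)\le 2^{2^{4n}}.$$

The covers in Theorems A–C need not be generated by a lift of a prescribed generating set. Part (b) of the last theorem obtains that stronger conclusion of [ABO] with a $p$-group as kernel.

**Theorem D.** *Let $S$ be an $E$-unitary inverse monoid and $p$ a prime.*

*(a) If $|S/\sigma|=m<\infty$, then $S$ has an $F$-inverse cover via a nilpotent $p$-group of class at most $m-1$, and a finite one if $S$ is finite. For every $m\ge2$ this bound on the class is best possible.*

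*(b) If $S$ is finite and generated by a finite set $A$, then it has an $A$-generated $F$-inverse cover via a finite $p$-group.*

For $m\le2$ and finite-above $S$, the existence statement in (a) is [SS, Proposition 4.1]. Groups of class at most 3 are metabelian, so the order 5 in Theorem A is the least possible.

None of the proofs uses the theorem of [ABO].

## 2. Preliminaries

Write $r(s)=ss^{-1}$. The natural order is compatible with products and inverses, so $r$ is monotone. We have $r(st)=s\,r(t)s^{-1}\le r(s)$, and $r(es)=e\,r(s)$ for idempotent $e$. A finite product of idempotents is their meet, and the empty product is $1$.

An element $s$ of an $E$-unitary inverse monoid is determined by $\sigma(s)$ together with either $ss^{-1}$ or $s^{-1}s$. Hence, if $\sigma(s)=\sigma(t)$ and $e$ is idempotent,
$$e\le r(s)r(t)\ \Rightarrow\ es=et,\qquad\qquad r(s)\le r(t)\ \Rightarrow\ s\le t. \tag{2.1}$$

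A *premorphism* from a group $H$ to an inverse monoid $M$ is a map $\psi$ with
$$\psi(1)=1,\qquad \psi(h^{-1})=\psi(h)^{-1},\qquad \psi(hk)\ge\psi(h)\psi(k).$$
(These are the dual premorphisms of [SS].) It is *full* if every element of $M$ lies below some $\psi(h)$. A full premorphism followed by a surjective homomorphism is a full premorphism.

**Fact 2.1** ([Pe, Theorem VII.6.11]). *If $\psi\colon H\to M$ is a full premorphism, then $\{(m,h):m\le\psi(h)\}$ is an $F$-inverse cover of $M$ over $H$. Up to isomorphism, all $F$-inverse covers arise in this way.*

This cover is via the kernel of the homomorphism $\sigma\psi$.

An *$A$-generated* group or inverse monoid comes with a map from $A$ onto a generating set. The map need not be injective. Letters and words are taken over $A\cup A^{-1}$.

Let $Q$ be an $A$-generated group. We write $[w]_Q$ for the value of a word $w$ in $Q$. The Cayley graph $\operatorname{Cay}(Q)$ has an edge $(q,a)$ from $q$ to $qa$ for each letter $a$, with inverse edge $(qa,a^{-1})$. The edge is *positive* if $a\in A$. Subgraphs are closed under inverting edges. The subgraph traced by a path $\alpha$ is $\langle\alpha\rangle$, and the subgraph traced by the path from $1$ labelled $w$ is $\langle w\rangle_Q$.

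For an $A$-generated group $G$, let $M(G)$ be the set of pairs $(X,g)$ where $X$ is a finite connected subgraph of $\operatorname{Cay}(G)$ containing $1$ and $g$. Multiplication is $(X,g)(Y,h)=(X\cup gY,gh)$.

**Fact 2.2** (Margolis and Meakin [MM]). *$M(G)$ is an $A$-generated $E$-unitary inverse monoid with greatest group image $G$. The value of $w$ in it is $(\langle w\rangle_G,[w]_G)$, and $(X,g)\le(Y,g)$ if and only if $X\supseteq Y$. It maps, preserving generators, onto every $A$-generated $E$-unitary inverse monoid whose greatest group image is the $A$-generated group $G$.*

From now on, $S$ denotes an $A$-generated $E$-unitary inverse monoid, $G=S/\sigma$, and $\bar w$ is the value of $w$ in $S$. By Fact 2.2,
$$[u]_G=[v]_G\ \text{ and }\ \langle u\rangle_G\subseteq\langle v\rangle_G\quad\Longrightarrow\quad \bar u\ge\bar v. \tag{2.2}$$

We need three elementary lemmas. The first is standard.

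**Lemma 2.3.** *Let $\alpha$ be a path from $u$ to $v$ in a graph, and let $p$ be a prime. Then some path from $u$ to $v$ uses only edges whose signed number of traversals by $\alpha$ is nonzero modulo $p$.*

*Proof.* Let $Z$ be the set of vertices reachable from $u$ along such edges. Every edge leaving $Z$ has signed count $0$ modulo $p$. If $v\notin Z$, these counts sum to $1$, a contradiction. ∎

**Lemma 2.4.** *Let $e\in S$ be idempotent and $w=a_1\cdots a_l$ a word. Suppose that for each $i$ there is $s_i\in S$ with $\sigma(s_i)=[a_1\cdots a_{i-1}]_G$ and $e\le r(s_i\bar a_i)$. Then $e\le r(\bar w)$.*

*Proof.* Suppose inductively that $e\le r(\bar u)$, where $u=a_1\cdots a_{i-1}$. Since also $e\le r(s_i)$, (2.1) gives $e\bar u=es_i$. Thus $e\,r(\bar u\bar a_i)=r(e\bar u\bar a_i)=r(es_i\bar a_i)=e$. ∎

**Lemma 2.5.** *Let a group $H$ act on a set $\Omega$, and let $\rho$ map $\Omega$ to the idempotents of $S$. Let $D(h)\subseteq\Omega$, for $h\in H$, be finite sets with*
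$$D(1)=\emptyset,\qquad D(hk)\subseteq D(h)\cup hD(k),\qquad D(h^{-1})=h^{-1}D(h). \tag{2.3}$$
*Let $\psi\colon H\to S$ be a map such that $\sigma\psi$ is a homomorphism, $r(\psi(h))=\prod_{\omega\in D(h)}\rho(\omega)$, and*
$$\rho(h\omega)\ge\psi(h)\rho(\omega)\psi(h)^{-1},\qquad \rho(h^{-1}\omega)\ge\psi(h)^{-1}\rho(\omega)\psi(h) \tag{2.4}$$
*for all $h$ and $\omega$. Then $\psi$ is a premorphism.*

*Proof.* Clearly $\psi(1)=1$. Put $e=r(\psi(h)\psi(k))=\psi(h)\,r(\psi(k))\,\psi(h)^{-1}$. For $\omega\in D(h)$ we have $\rho(\omega)\ge r(\psi(h))\ge e$. For $\omega\in D(k)$, (2.4) gives $\rho(h\omega)\ge e$. Hence $r(\psi(hk))\ge e$, and $\psi(hk)\ge\psi(h)\psi(k)$ by (2.1).

For $\omega\in D(h)$, (2.4) gives
$$\rho(h^{-1}\omega)\ge\psi(h)^{-1}r(\psi(h))\psi(h)=r(\psi(h)^{-1}).$$
So $\psi(h^{-1})\ge\psi(h)^{-1}$. Replacing $h$ by $h^{-1}$ and inverting gives the opposite inequality. ∎

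## 3. Three expansions suffice

An *expansion* of an $A$-generated group $Q$ is an $A$-generated group $H$ with a generator-preserving homomorphism $H\to Q$, written $h\mapsto h_Q$. Through this map, $H$ acts on $\operatorname{Cay}(Q)$. For $h\in H$ put
$$C(h)=\bigcap\{\langle w\rangle_Q:[w]_H=h\}.$$
This is the analogue of the graph $C_0$ of [ASz, Sz]. The edge sets of the graphs $C(h)$ satisfy (2.3). Indeed, if $u$ represents $h$ and $v$ represents $k$, then $\langle uv\rangle_Q=\langle u\rangle_Q\cup h\langle v\rangle_Q$ and $\langle u^{-1}\rangle_Q=h^{-1}\langle u\rangle_Q$.

Call the expansion *connecting* if every $C(h)$ contains a path from $1$ to $h_Q$. In that case fix, for each $h$, a word $w_h$ labelling such a path. We do not require $w_h$ to represent $h$ in $H$.

The following property of Gaschütz extensions is well known; compare [ASt].

**Lemma 3.1.** *Let $Q=F/R$, where $F$ is free on $A$, and let $p$ be a prime. Then $H=F/[R,R]R^p$ is a connecting expansion of $Q$.*

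*Proof.* Let $\delta(w)\in\mathbb F_p[Q\times A]$ record the signed edge counts of the path from $1$ labelled $w$. Then $\delta$ is defined on $F$, and $\delta(uv)=\delta(u)+[u]_Q\delta(v)$. Its restriction to $R$ is a homomorphism, so it vanishes on $[R,R]R^p$. Therefore $\delta(w)$ depends only on $h=[w]_H$, and its support lies in $C(h)$. Apply Lemma 2.3. ∎

A *bound* on an $A$-generated group $Q$ is a map $t\colon Q\to S$ with $t([w]_Q)\ge\bar w$ for every word $w$. This forces $t(1)=1$ and $\sigma t([w]_Q)=[w]_G$. A bound is

- *right lax* if $t(qa)\ge t(q)\bar a$ for all $q\in Q$ and all letters $a$;
- *left lax* if $t(aq)\ge\bar a\,t(q)$ for all $q\in Q$ and all letters $a$.

For finite $S$, the existence of a bound on a finite group amounts to the pointlike conjecture of [HR] for $S$, proved by Ash [A]. The next proposition is the main new step. It gives one operation that improves a bound to a lax bound, and a lax bound to a premorphism.

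**Proposition 3.2.** *Let $t$ be a bound on $Q$, and let $H$ be a connecting expansion of $Q$. Define*
$$\rho(q,a)=r(t(q)\bar a),\qquad \varepsilon(h)=\prod_{(q,a)\in C(h)}\rho(q,a),\qquad t^\sharp(h)=\varepsilon(h)\,t(h_Q).$$

*(a) $t^\sharp$ is a right lax bound on $H$.*

*(b) If $t$ is left lax, then $t^\sharp$ is a full premorphism.*

*Proof.* Apply Lemma 2.4 to $w_h$, taking for the $s_i$ the values of $t$ at the successive vertices of its path. This gives $\varepsilon(h)\le r(\bar w_h)$. Since $\bar w_h\le t(h_Q)$, we obtain
$$t^\sharp(h)=\varepsilon(h)\bar w_h\le\bar w_h,\qquad r(t^\sharp(h))=\varepsilon(h). \tag{3.1}$$
Also $t^\sharp(1)=1$ and $\sigma t^\sharp(h)=h_G$.

(a) Fix $h$ and a letter $a$, and put $e=r(t^\sharp(h)\bar a)$. By (2.1), right laxity follows once we show that $\rho\ge e$ on every edge of $C(ha)$. Such an edge either lies in $C(h)$, or is $(h_Q,a)$ or its inverse. On $C(h)$ we have $\rho\ge\varepsilon(h)\ge e$. For the other two edges we use that $t$ is a bound:
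$$\rho(h_Q,a)\ge r(\bar w_h\bar a)\ge e,\qquad \rho(h_Qa,a^{-1})\ge r(\bar w_h\bar a\bar a^{-1})=r(\bar w_h\bar a)\ge e.$$
So $t^\sharp(ha)\ge t^\sharp(h)\bar a$. Induction on word length now shows that $t^\sharp$ is a bound.

(b) Left laxity, applied letter by letter, and (3.1) give
$$t(h_Qq)\ge\bar w_h\,t(q)\ge t^\sharp(h)\,t(q),\qquad t(h_Q^{-1}q)\ge\bar w_h^{-1}t(q)\ge t^\sharp(h)^{-1}t(q).$$
Multiplying on the right by $\bar a$ and applying $r$ yields (2.4) for the action of $H$ on the edges of $\operatorname{Cay}(Q)$. By Lemma 2.5, $t^\sharp$ is a premorphism. It is full because it is a bound. ∎

**Theorem 3.3.** *If $G_3\to G_2\to G_1\to G$ are connecting expansions, then there is a full premorphism $\psi\colon G_3\to S$ such that $\sigma\psi$ is the composite map $G_3\to G$.*

*Proof.* For $h\in G_1$ put $t_1(h)=\bar w_h$. If $v$ represents $h$, then $\langle w_h\rangle_G\subseteq\langle v\rangle_G$. So $t_1$ is a bound on $G_1$ by (2.2).

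By Proposition 3.2(a), $t_1^\sharp$ is a right lax bound on $G_2$. Hence
$$t_2(q)=t_1^\sharp(q^{-1})^{-1}$$
is a left lax bound on $G_2$. By Proposition 3.2(b), $\psi=t_2^\sharp$ is a full premorphism on $G_3$. Since $\psi$ is a bound, $\sigma\psi$ preserves generators. ∎

**Proof of the first part of Theorem A.** Choose a generating set $A$ of $S$, finite if $S$ is finite. Construct $G_1,G_2,G_3$ by Lemma 3.1 with the primes $p_1,p_2,p_3$. The kernel of $G_3\to G$ lies in $\mathbf A_{p_3}\mathbf A_{p_2}\mathbf A_{p_1}$. If $A$ and $G$ are finite, then so is $G_3$, because finite-index subgroups of $F$ are finitely generated. Apply Theorem 3.3 and Fact 2.1. ∎

## 4. Metabelian groups do not suffice

Let $m\ge2$. Regard $\mathbb Z_m$ as generated by two letters $a,b$, both mapped to $1$, and put $W_m=M(\mathbb Z_m)$. This is a finite $E$-unitary inverse monoid. Write $\gamma_1(N)=N,\ \gamma_2(N)=N',\dots$ for the lower central series of a group $N$.

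**Proposition 4.1.** *If $W_m$ has an $F$-inverse cover via $N$, then $\gamma_{m-1}(N)\ne1$. If $m=5$, then $N$ is not metabelian.*

This proves the second part of Theorem A and the sharpness in Theorem D(a).

*Proof.* Let $\psi\colon H\to W_m$ be a full premorphism with $N=\ker\sigma\psi$. Choose $h_a,h_b\in H$ with $\psi(h_a)\ge\bar a$ and $\psi(h_b)\ge\bar b$.

For a path $\alpha$ in $\operatorname{Cay}(\mathbb Z_m)$ starting at $u$, let $h_\alpha$ be its label evaluated at $h_a,h_b$. Write $\psi(h_\alpha)=(X,g)$, and let $P(\alpha)$ be the translate of $X$ by $u$. Then $P(\alpha)$ depends only on $u$ and $h_\alpha$. Since $\psi(h_\alpha)$ lies above the value of the label in $W_m$, the graph $P(\alpha)$ is connected and contains both ends of $\alpha$. Moreover,
$$P(\alpha)\subseteq\langle\alpha\rangle,\qquad P(\alpha\beta)\subseteq P(\alpha)\cup P(\beta).$$
If $\alpha$ is closed, then $h_\alpha\in N$. Call a closed path *null* if $P(\alpha)$ is a single vertex. This holds whenever $h_\alpha=1$.

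For $1\le i\le m-1$, let $a_i,b_i$ be the two positive edges from $i-1$ to $i$. Let $\Gamma_j$ be the subgraph formed by the $a_i,b_i$ with $i\le j$. Let $L_j$ be the fundamental group of $\Gamma_j$ at the vertex $j$.

$(*)$ *Let $z\in L_j$, and let $\beta$ be a simple path in $\Gamma_l$ from $j$ to $l>j$ with last edge $b_l$. If $b_l\notin P(\beta^{-1}z\beta)$, then $z$ is null.*

Indeed, put $y=\beta^{-1}z\beta$. Then $P(y)$ lies in $\Gamma_j\cup\langle\beta\rangle$, where $b_l$ is the only edge at $l$. So $y$ is null. Consequently $P(z)=P(\beta y\beta^{-1})\subseteq\Gamma_j\cap\langle\beta\rangle=\{j\}$.

$(**)$ *For $1\le j\le m-1$, some element of $\gamma_j(L_j)$ is not null.*

For $j=1$ take $z=a_1^{-1}b_1$. If $z$ were null, then $P(b_1)=P(a_1z)$ would lie in $\langle a_1\rangle\cap\langle b_1\rangle$, which does not connect $0$ to $1$.

For the induction step, suppose that all of $\gamma_{j+1}(L_{j+1})$ is null, and let $z\in\gamma_j(L_j)$. The elements $x=a_{j+1}^{-1}za_{j+1}$ and $y=b_{j+1}^{-1}zb_{j+1}$ lie in $\gamma_j(L_{j+1})$ and are conjugate in $L_{j+1}$. Hence $x^{-1}y\in\gamma_{j+1}(L_{j+1})$ is null, so $P(y)\subseteq P(x)$ avoids $b_{j+1}$. By $(*)$, $z$ is null. Thus all of $\gamma_j(L_j)$ is null, contrary to the induction hypothesis.

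Taking $j=m-1$ in $(**)$ gives $\gamma_{m-1}(N)\ne1$.

Now let $m=5$, suppose that $N$ is metabelian, and let $z\in\gamma_2(L_2)$. The closed paths
$$q=a_3(a_4b_4^{-1})a_3^{-1},\qquad q'=b_3(a_4b_4^{-1})b_3^{-1}$$
are conjugate by a closed path at $2$. So $h_q$ and $h_{q'}$ are congruent modulo $N'$. Since $h_z$ lies in the abelian group $N'$, the paths $x=qzq^{-1}$ and $q'zq'^{-1}$ have the same value in $H$.

Therefore $P(x)$ contains neither $a_3$ nor $b_3$. It is a connected subgraph of $\Gamma_4$ containing $2$, so $P(x)\subseteq\Gamma_2$. Put $\alpha=a_3a_4$ and $\beta=a_3b_4$, so that $q=\alpha\beta^{-1}$. Then
$$P(\beta^{-1}z\beta)=P(\alpha^{-1}x\alpha)\subseteq\Gamma_2\cup\langle\alpha\rangle,$$
which avoids $b_4$. By $(*)$, $z$ is null. As $z$ was arbitrary, this contradicts $(**)$ for $j=2$. ∎

## 5. Proof of Theorem B

We show that (1) and (2) are each equivalent to the following condition.

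(3) *For every finite $A$, every $A$-generated group in $\mathbf H$ has a connecting expansion in $\mathbf H$.*

By Lemma 3.1, condition (3) holds for the three pseudovarieties named in the theorem.

**(3) ⇒ (1).** Let $S$ be an $E$-unitary cover of a finite inverse monoid $M$ over $G\in\mathbf H$. Then $S$ is finite, since an element $s$ is determined by $r(s)$ and $\sigma(s)$. Choose a finite generating set of $S$ and apply (3) three times. Theorem 3.3 gives a full premorphism from a group in $\mathbf H$ to $S$. Compose it with $S\to M$ and apply Fact 2.1.

**(1) ⇒ (3).** Let $G\in\mathbf H$ be $A$-generated. By (1), there is a full premorphism $\psi\colon K\to M(G)$ with $K\in\mathbf H$. For each $a\in A$ choose $k_a$ with $\psi(k_a)\ge\bar a$. Let $H\in\mathbf H$ be the $A$-generated group that these elements generate. For every word $w$,
$$\psi([w]_H)\ge(\langle w\rangle_G,[w]_G).$$
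So $H$ is an expansion of $G$, and the first coordinate of $\psi(h)$ is a connected subgraph of $C(h)$ containing $1$ and $h_G$.

The equivalence of (2) and (3) is a compactness argument in the spirit of [ASt]. The Cayley graph of the free pro-$\mathbf H$ group on $A$ is the inverse limit of the Cayley graphs of the $A$-generated members of $\mathbf H$. A closed subgraph is connected exactly when all its images in these finite graphs are connected. An inverse limit of finite connected graphs is connected.

**(3) ⇒ (2).** By translation it suffices to consider two vertices $1,\xi$. Let $Y$ range over the closed connected subgraphs containing them. For each $A$-generated $G\in\mathbf H$, let $Y_G$ be the image of $Y$ in $\operatorname{Cay}(G)$, and let $\Delta_G$ be the component of $1$ in $\bigcap_YY_G$.

Take a connecting expansion $H\in\mathbf H$ of $G$. Every $Y_H$ contains a path from $1$ to $\xi_H$, so $Y_G\supseteq C(\xi_H)$. Hence $\xi_G\in\Delta_G$. The graphs $\Delta_G$ form an inverse system. Its limit is closed and connected, contains $1$ and $\xi$, and lies in every $Y$.

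**(2) ⇒ (3).** Suppose that $G$ has no connecting expansion in $\mathbf H$. Call $(g,\mathcal X)$ *bad* if $g\in G$ and $\mathcal X$ is a nonempty family of subgraphs of $\operatorname{Cay}(G)$ whose intersection contains no path from $1$ to $g$. For an expansion $H\in\mathbf H$ of $G$, let $B_H(g,\mathcal X)$ be the set of $h\in H$ such that $h_G=g$ and, for each $X\in\mathcal X$, some word $w$ representing $h$ has $\langle w\rangle_G\subseteq X$.

For every $H$, some bad pair has $B_H\ne\emptyset$. There are finitely many bad pairs, the expansions form a directed system, and its maps send $B_{H'}$ into $B_H$. So one bad pair $(g,\mathcal X)$ has $B_H\ne\emptyset$ for all $H$. Choose $\xi$ in the inverse limit of these finite sets.

For $X\in\mathcal X$, take the component of $1$ in the preimage of $X$ in each $\operatorname{Cay}(H)$. The limit of these components is a closed connected subgraph that contains $1$ and $\xi$ and maps into $X$. Therefore the smallest closed connected subgraph containing $1$ and $\xi$ maps into $\bigcap\mathcal X$. Its image connects $1$ to $g$, a contradiction. ∎

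## 6. Proof of Theorem C

### 6.1 The lower bound

Let $k\ge1$. Let $M_k$ consist of the following partial bijections of $\{x_1,\dots,x_k,y_1,\dots,y_k\}$:

- the identity map and the empty map;
- for each $1\le i\le k$, the four maps that fix $x_1,\dots,x_{i-1}$, send one point of $\{x_i,y_i\}$ to a point of $\{x_i,y_i\}$, and are undefined elsewhere.

This set is closed under composition and inversion, so it is an inverse monoid of order $4k+2$. Let $e_i$ be the identity on $\{x_1,\dots,x_i\}$, with $e_0$ the empty map. Let $e_i'$ be the identity on $\{x_1,\dots,x_{i-1},y_i\}$, and let $c_i$ be the map sending $x_i$ to $y_i$.

Let $\psi\colon H\to M_k$ be a full premorphism with $H$ finite. For each idempotent $e$, the set $H_e=\{h:\psi(h)\ge e\}$ is a subgroup containing $H_1$. Choose $h_i$ with $\psi(h_i)\ge c_i$.

Conjugation by $h_i^{\pm1}$ carries each of $H_{e_i}$ and $H_{e_i'}$ into the other, so they have the same order. Both lie in $H_{e_{i-1}}$. Their intersection is $H_1$, because the identity is the only common upper bound of $e_i$ and $e_i'$. Thus the indices $d_i=[H_{e_i}:H_1]$ satisfy
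$$d_{i-1}\ge\frac{|H_{e_i}H_{e_i'}|}{|H_1|}=d_i^2.$$
Also $h_k\in H_{e_{k-1}}\setminus H_1$, so $d_{k-1}\ge2$. Hence $|H|\ge d_0\ge2^{2^{k-1}}$.

A cover over $H$ has at least $|H|$ elements. Taking $k=\lfloor(n-2)/4\rfloor$ gives the lower bound.

### 6.2 The upper bound

Let $M$ have order $n$, and let $E$ be its set of idempotents, with $|E|=k$. We replace the first two expansions of Theorem 3.3 by a small permutation action, and then imitate the third.

**Step 1: a small $E$-unitary cover.** Let $B$ be the set of subsets $\beta\subseteq M$ on which both $x\mapsto xx^{-1}$ and $x\mapsto x^{-1}x$ are bijections onto $E$. It is a group with identity $E$ under the product
$$\beta\beta'=\{xy:x\in\beta,\ y\in\beta',\ x^{-1}x=yy^{-1}\}.$$
Writing $R_e=\{x\in M:r(x)=e\}$, we have
$$2^k|B|\le\prod_{e\in E}2|R_e|\le\prod_{e\in E}2^{|R_e|}=2^n. \tag{6.1}$$

For $a\in M$, both maps are injective on ${\downarrow}a=\{x:x\le a\}$. In each $\mathcal D$-class they miss equally many idempotents. Any two idempotents in one $\mathcal D$-class have the form $xx^{-1}$ and $x^{-1}x$. So ${\downarrow}a$ extends to some $\beta_a\in B$.

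Put $A=M$, and let $S\le M\times B$ be the inverse monoid generated by the pairs $(a,\beta_a)$. An element $z\le ab$ factors as $xy$, with $x=r(z)a\le a$ and $y=x^{-1}xb\le b$, and here $x^{-1}x=yy^{-1}$. By induction, every $(m,\beta)\in S$ satisfies ${\downarrow}m\subseteq\beta$. In particular, $m$ is idempotent if $\beta=E$.

Thus $S$ is an $A$-generated $E$-unitary cover of $M$ with $k$ idempotents, and $G=S/\sigma$ is a subgroup of $B$.

**Step 2: a small lax action.** We construct a set $X$ with $|X|\le2^n$, a left action on $X$ of the free group $F$ on $A$, and a surjection $t\colon X\to S$ such that
$$t(wx)\ge\bar w\,t(x)\qquad\text{for all words } w \text{ and all } x\in X. \tag{6.2}$$
The device of balancing the multiplicities of types is borrowed from Hrushovski [Hr].

List the idempotents of $S$ as $e_1,\dots,e_k$ so that $e_i>e_j$ implies $i<j$. Define $j(s)$ by $s^{-1}s=e_{j(s)}$. Define integers $\nu(s)$, by induction on $j(s)$, through
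$$\sum_{u\ge s}\nu(u)=2^{j(s)-1}.$$
The elements $u>s$ lie in one $\sigma$-class, so their indices $j(u)$ are distinct, and all are smaller than $j(s)$. It follows inductively that $1\le\nu(s)\le2^{j(s)-1}$.

Take a set $X$ and a map $t\colon X\to S$ whose fibre over $s$ has $\nu(s)$ points. Each $\sigma$-class contributes fewer than $2^k$ points, so $|X|\le2^n$ by (6.1).

Fix $a\in A$, and consider the two maps $X\to\bar aS$ given by $x\mapsto\bar a\,t(x)$ and $x\mapsto r(\bar a)t(x)$. For $s\in\bar aS$,
$$\bar a\,t(x)\ge s\iff t(x)\ge\bar a^{-1}s,\qquad\qquad r(\bar a)t(x)\ge s\iff t(x)\ge s.$$
Since $j(\bar a^{-1}s)=j(s)$, the two conditions hold for equally many $x$. By downward induction in the poset $\bar aS$, the two maps have fibres of equal size over every $s$. We can therefore let $a$ act by a permutation of $X$ satisfying
$$r(\bar a)\,t(ax)=\bar a\,t(x).$$
This gives both $t(ax)\ge\bar a\,t(x)$ and $t(x)\ge\bar a^{-1}t(ax)$, so (6.2) holds. In particular,
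$$\sigma t(wx)=[w]_G\,\sigma t(x). \tag{6.3}$$
Fix $x_0\in X$ with $t(x_0)=1$.

**Step 3: the group.** Let $\operatorname{Sym}(X)$ act on $\Omega=X\times X\times X\times A$ through the first two coordinates only. Let $H$ be the subgroup of $\mathbb F_2[\Omega]\rtimes\operatorname{Sym}(X)$ generated by the elements
$$\Big(\sum_{y\in X}(x_0,y,y,a),\ a\Big),\qquad a\in A.$$
By (6.3), $H$ is an expansion of $G$.

Let $\delta(h)$ be the first component of $h$, and let $D(h)$ be its support. Since $\delta(hh')=\delta(h)+h\delta(h')$, the sets $D(h)$ satisfy (2.3). Every point of $D(h)$ has the form $(gx_0,gy,y,a)$ with $g\in F$. Put
$$\rho(z,x,y,a)=r(t(z)\bar a),\qquad\varepsilon(h)=\prod_{\omega\in D(h)}\rho(\omega).$$

*Claim. For all $h\in H$ and $x\in X$ there is a word $w$ with $w^{-1}x=h^{-1}x$ and $\varepsilon(h)\le r(\bar w)$.*

Consider the graph on $X$ with an edge $(y,a)$, labelled $a$, from $y$ to $a^{-1}y$ for each $a\in A$. The path from $x$ labelled $v$ ends at $v^{-1}x$. Consider the linear map sending $(z,x',y,a)$ to the edge $(y,a)$ if $x'=x$, and to $0$ otherwise. It sends $\delta([v]_H)$ to the edge count modulo 2 of this path. Indeed, after a prefix $g$, a letter $a\in A$ contributes the edge $(g^{-1}x,a)$, and a letter $a^{-1}$ contributes $(ag^{-1}x,a)$.

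By Lemma 2.3, there is a path from $x$ to $h^{-1}x$ using only edges $(y,a)$ for which some $(z,x,y,a)$ lies in $D(h)$. Let $w$ be its label. For such a quadruple, $z=gx_0$ and $x=gy$ for some $g\in F$. So (6.3) gives
$$\sigma t(z)=\sigma t(x)\,(\sigma t(y))^{-1}=[u]_G$$
for every word $u$ labelling a path from $x$ to $y$. Also $\varepsilon(h)\le r(t(z)\bar a)$.

We may therefore apply Lemma 2.4 to $w$. Take $s_i=t(z)$ when the edge is crossed forwards, and $s_i=t(z)\bar a$ when it is crossed backwards. This proves the claim.

For $w$ as in the claim, $[w]_G=h_G$ by (6.3). By (2.1), the element
$$\psi(h)=\varepsilon(h)\bar w$$
is independent of $x$ and $w$. It satisfies $r(\psi(h))=\varepsilon(h)$ and $\sigma\psi(h)=h_G$. Applying (6.2) to $w$ and $w^{-1}$ gives, for every $x$,
$$t(x)\ge\psi(h)\,t(h^{-1}x),\qquad t(h^{-1}x)\ge\psi(h)^{-1}t(x).$$
These inequalities imply (2.4), so $\psi$ is a premorphism by Lemma 2.5. For $a\in A$ we have $\varepsilon([a]_H)=r(\bar a)$, and hence $\psi([a]_H)=\bar a$. So $\psi$ is full.

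Composing with $S\to M$ gives an $F$-inverse cover of $M$ of order at most $n|H|$. Finally,
$$\log_2(n|H|)\le\log_2n+|\Omega|+\log_2(|X|!)\le n+n8^n+n2^n\le2^{4n}.$$
This proves Theorem C. ∎

## 7. Proof of Theorem D

Take $A$ finite if $S$ is finite. Let $\mathcal E=G\times A$ be the set of positive edges of $\operatorname{Cay}(G)$. We regard paths as words over $\mathcal E\cup\mathcal E^{-1}$, and write $\alpha_w$ for the path from $1$ labelled $w$.

### 7.1 Nilpotent kernels

We use a variant of Milnor's reduced Magnus expansion [Mi]. Let $R$ be the $\mathbb F_p$-algebra whose basis consists of the sequences of distinct positive edges that form a forest, including the empty sequence. The product of two basis elements is their concatenation if that is a basis element, and $0$ otherwise. A loop edge is read as $0$ in $R$.

Let $J$ be the span of the nonempty sequences. A forest on $m$ vertices has at most $m-1$ edges, so $J^m=0$. Hence $1+J$ is a $p$-group of class at most $m-1$, and it is finite if $A$ is finite.

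For a path $\alpha=f_1^{\epsilon_1}\cdots f_l^{\epsilon_l}$ put
$$\mu(\alpha)=(1+\epsilon_1f_1)\cdots(1+\epsilon_lf_l).$$
The group $G$ acts on $R$ by translation, and $(1+f)^{-1}=1-f$. So the pairs $(\mu(\alpha_w),[w]_G)$ form a subgroup $H$ of $(1+J)\rtimes G$. For $h=(\mu,g)\in H$, let $X(h)$ be the subgraph spanned by the vertex $1$ and all edges occurring in the monomials of $\mu$.

*Claim. $X(h)$ is connected and contains $g$.*

Write $\mu=\mu(\alpha)$, where $\alpha$ is a path from $1$ to $g$. The coefficient $c(e_1\cdots e_k)$ of a basis element in $\mu$ is the signed number of its occurrences as a subsequence of $\alpha$.

Let $Z$ be the vertex set of the component of $1$ in $X(h)$. For $f\in\mathcal E$ put $\eta(f)=1$ if $f$ leaves $Z$, $\eta(f)=-1$ if $f$ enters $Z$, and $\eta(f)=0$ otherwise. No edge with $\eta(f)\ne0$ occurs in $\mu$. For every initial segment of $\alpha$ that ends outside $Z$, summing over its steps gives
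$$\sum\epsilon_i\,\eta(f_i)=1. \tag{7.1}$$
If $g\notin Z$, this says $\sum_f\eta(f)c(f)=1$, which is impossible.

Now suppose that $c(e_1\cdots e_k)\ne0$ and that some $e_j$ has both ends outside $Z$. For each occurrence of $e_1\cdots e_k$ in $\alpha$, multiply its sign by the identity (7.1) for the segment preceding the chosen occurrence of $e_j$. Summing over all occurrences gives
$$c(e_1\cdots e_k)=\sum_{f:\,\eta(f)\ne0}\eta(f)\sum_{i=1}^{j}c(e_1\cdots e_{i-1}\,f\,e_i\cdots e_k).$$
Each sequence on the right is a forest, since $f$ is its only edge between $Z$ and the complement of $Z$. It is thus a basis element containing $f$, and its coefficient is $0$. This contradiction proves the claim.

We obtain a map $H\to M(G)$, $h\mapsto(X(h),g)$. Multiplication in $R$ gives $X(hh')\subseteq X(h)\cup gX(h')$. The elements $\mu$ and $\mu^{-1}$ are polynomials in each other, so they involve the same edges, and $X(h^{-1})=g^{-1}X(h)$. Finally, $X([w]_H)\subseteq\langle w\rangle_G$.

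So the map is a full premorphism. The kernel of $H\to G$ embeds in $1+J$. Facts 2.1 and 2.2, together with Proposition 4.1, prove part (a). ∎

### 7.2 Prescribed generators

Let $\Phi$ be the free group on the finite set $\mathcal E$. For $e\in\mathcal E$, let $\partial_e\colon\Phi\to\mathbb F_p[\Phi]$ be the Fox derivative. It is determined by $\partial_e(uv)=\partial_eu+u\,\partial_ev$, $\partial_ee=1$, and $\partial_ef=0$ for generators $f\ne e$.

For $B\subseteq\mathcal E$, define $N_B$ recursively by $N_\emptyset=\Phi$ and
$$N_B=\{w\in\Phi:\ w\in N_{B-e}\text{ and }\partial_ew=0\text{ in }\mathbb F_p[\Phi/N_{B-e}]\text{ for all }e\in B\}.$$
This is the intersection of the kernels of the homomorphisms $w\mapsto(\partial_ew,w)$ into the groups $\mathbb F_p[\Phi/N_{B-e}]\rtimes\Phi/N_{B-e}$. So $N_B$ is normal and has $p$-power index. The subgroup $N=N_{\mathcal E}$ is invariant under all permutations of $\mathcal E$.

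Fix $e$, and let $\Phi_e$ be the subgroup generated by $\mathcal E-e$. We show by induction on $|B|$ that
$$N_B\cap\Phi_e=N_{B-e}\cap\Phi_e. \tag{7.2}$$
We may assume $e\in B$, and the inclusion $\subseteq$ is clear. Let $w\in N_{B-e}\cap\Phi_e$. The defining condition of $N_B$ at $e$ holds because $\partial_ew=0$. For $f\in B-e$, we have $w\in N_{B-e-f}$ and $\partial_fw=0$ modulo $N_{B-e-f}$. Now $\partial_fw\in\mathbb F_p[\Phi_e]$, and by induction $N_{B-f}$ and $N_{B-e-f}$ have the same intersection with $\Phi_e$. So the defining condition at $f$ holds too. This proves (7.2).

Call two paths *equivalent* if they have the same initial vertex and the same terminal vertex, and are congruent modulo $N$.

*Claim. If $\alpha$ and $\alpha'$ are equivalent and $\alpha'$ avoids $e$, then $\alpha$ is equivalent to a path in $\langle\alpha\rangle$ that avoids $e$.*

Put $K=\Phi/N_{\mathcal E-e}$. Consider the graph on $G\times K$ with an edge $(f,\kappa)$ from $(u,\kappa)$ to $(v,\kappa f)$ for every positive edge $f$ from $u$ to $v$. Lift $\alpha$ to this graph, starting with second coordinate $1$. The signed count of $(e,\kappa)$ in the lift is the coefficient of $\kappa$ in $\partial_e\alpha$. It vanishes, because $\partial_e\alpha=\partial_e\alpha'=0$ in $\mathbb F_p[K]$.

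Apply Lemma 2.3 to the lift and project to $\operatorname{Cay}(G)$. This gives a path $\beta$ in $\langle\alpha\rangle$ that has the same ends as $\alpha$, avoids $e$, and satisfies $\beta\equiv\alpha\equiv\alpha'$ modulo $N_{\mathcal E-e}$. By (7.2), $\beta\equiv\alpha'$ modulo $N$. This proves the claim.

In each equivalence class choose a path whose span has the fewest edges. By the claim, its span is contained in the span of every equivalent path.

Let $H=\{(\alpha_wN,[w]_G)\}\le(\Phi/N)\rtimes G$, where $w$ ranges over all words. This is an expansion of $G$ whose kernel is a finite $p$-group. Put
$$T=\{(\bar w,[w]_H):w\text{ a word}\}\le S\times H.$$
Then $T$ is an $A$-generated cover of $S$. By (2.2), every fibre of $T\to H$ has a greatest element. These fibres are therefore the $\sigma$-classes, and $T$ is $F$-inverse. This proves part (b). ∎
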